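\documentclass[aps,prx,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stretching Exponent of Density Relaxation in an Open Quasi-Periodic Fermi-Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon scattering erases a density pattern stored in a localized atomic gas, and the measured decay is well fitted by a stretched exponential. However, the stretching exponent has remained undetermined, and for random disorder the stretched exponential was later found to be a transient. In this work, we prove that it is the asymptotic law in the quasi-periodic lattice used in experiments. For the interacting Aubry-Andr\'e chain with dephasing and atom loss, the imbalance of a charge-density wave decays as $\exp(-t^{1/3+o(1)})$ for almost every ratio of the lattice periods. The upper bound holds for all couplings, and the matching lower bound for almost all values of tunneling and interaction. Without loss, the exponent is again $1/3$ for free fermions, and lies between $1/4$ and $1/3$ for a weak density wave in the interacting gas. The results hold for the full Lindblad equation on the infinite chain, on both sides of the localization transition.
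\end{abstract}

\maketitle

\section{INTRODUCTION}

A many-body localized system remembers its initial state for as long as it stays isolated~\cite{Basko}. With cold atoms, this memory is read out through the imbalance $\I$ between even and odd lattice sites~\cite{Schreiber}. Since every experiment has an environment, one needs to know the law by which the memory is lost, and how much of that law is due to localization. L\"uschen \emph{et al.}~\cite{Luschen} addressed this by scattering photons at a controlled rate from interacting fermions in a quasi-periodic lattice. They fitted the decay by $e^{-(\Gamma t)^\beta}$ and found $\Gamma$ to be linear in the scattering rate. The fitted exponents $\beta$ scattered between $0.5$ and $1$.

Theoretical work has not settled the exponent. For random disorder, fits and approximate arguments gave values from $0.33$ to $0.5$~\cite{Levi,Fischer,Medvedyeva}, and a fit for the quasi-periodic chain gave $0.47$~\cite{Fischer}. Atom loss was included in Refs.~\cite{Fischer,Nieuwenburg}. Ghosh and \v{Z}nidari\v{c}~\cite{Ghosh} then showed, by perturbation theory and numerics for free fermions in a random potential, that the stretched exponential describes only a finite window and gives way to a $t^{-3/2}$ tail. Other studies of dephased quasi-periodic chains have concentrated on transport~\cite{Lacerda,Bhakuni,Thomas}, as have rigorous treatments of a single particle in a noisy lattice~\cite{Kang,Frohlich}. In clean interacting systems, stretched exponentials are expected from nonlinear hydrodynamics and from rare voids~\cite{Delacretaz,Raj,McCulloch}. We know of no earlier derivation of the asymptotic imbalance in the quasi-periodic chain, even without interactions.

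Here, we determine this asymptotic law for the interacting Aubry-Andr\'e model with both dissipation channels of Ref.~\cite{Luschen}. In contrast to the random case, the stretched exponential persists to infinite time, with $\beta=1/3$ for a typical ratio of the lattice periods. We also obtain stretched exponential bounds from both sides for the interacting gas at conserved density. No coupling is assumed small, and no local integrals of motion are assumed to exist.

\section{Model}

We consider spin-$1/2$ fermions on an infinite chain ($\hbar=1$),
\begin{align}
H={}&-J\sum_{x,s}\big(c^\dagger_{x,s}c_{x+1,s}+\mathrm{h.c.}\big)+U\sum_x n_{x,\uparrow}n_{x,\downarrow}\nonumber\\
&+\Delta\sum_x\cos(2\pi\alpha x+\phi)\,n_x ,
\end{align}
where $n_x=n_{x,\uparrow}+n_{x,\downarrow}$ and $J\neq0$. Photon scattering causes dephasing at a rate $\gamma>0$ and loss at a rate $\kappa\ge0$:
\begin{equation}
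\dot\rho=-i[H,\rho]+\sum_{x,s}\big(\gamma\,\mathcal D[n_{x,s}]+\kappa\,\mathcal D[c_{x,s}]\big)\rho ,
\label{lindblad}
\end{equation}
with $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$.

The initial state is a charge-density wave. Odd sites are empty, and the even sites are independently in the same mixture of occupation states, with mean atom number $\bar n>0$. An overline denotes the average over $\phi$. A shift by two sites only changes $\phi$, so the averaged currents into and out of a pair of sites cancel and $\overline{\langle n_0+n_1\rangle}=\bar n e^{-\kappa t}$. The imbalance is therefore
\begin{equation}
\I(t)=\overline{\langle n_0-n_1\rangle}\big/\big(\bar n e^{-\kappa t}\big).
\end{equation}

For $\kappa=0$ we also consider a weak density wave on top of the stationary product state $\rho_\nu$, in which every mode $(x,s)$ is occupied with probability $\nu\in(0,1)$. In the limit of small contrast, $\I(t)/\I(0)$ becomes
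\begin{equation}
\CC(t)=\sum_x(-1)^x\,\frac{\overline{\langle n_0(t)\,(n_x-2\nu)\rangle_\nu}}{2\nu(1-\nu)} .
\label{Cdef}
\end{equation}

Throughout, $\alpha$ is Diophantine: for some $\sigma\ge1$ and $c_\alpha>0$,
\begin{equation}
\operatorname{dist}(j\alpha,\mathbb Z)\ge c_\alpha j^{-\sigma},\qquad j=1,2,\dots
\label{dioph}
\end{equation}
We call $\alpha$ \emph{typical} if such a bound holds for every $\sigma>1$. Almost every real number is typical, and so is every algebraic irrational~\cite{Roth}. For the golden mean one may take $\sigma=1$.

The letters $c$ and $C$ denote positive constants that may depend on the model parameters, but not on time. A statement holds for \emph{essentially all} $t$ if it holds for all $t\ge2$ outside a set of finite total length. Since the imbalance might change sign, we define the stretching exponent through its envelope,
\begin{equation}
\beta=\lim_{t\to\infty}\frac{\ln\big(-\ln\sup_{t'\ge t}|\I(t')|\big)}{\ln t}.
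\label{beta}
\end{equation}

\section{Results}

The results can be anticipated from a simple picture. The initial pattern has wave number $\pi$. The incommensurate lattice couples it to the harmonics
\begin{equation}
k_m=\pi+2\pi\alpha m ,
\end{equation}
and a density wave at $k_m$ relaxes by diffusion at a rate proportional to $\sin^2(k_m/2)=\cos^2(\pi\alpha m)$. For rare values of $m$, the wave number is close to a multiple of $2\pi$ and the wave is long-lived. For example, the experimental ratio $\alpha\approx0.721$ gives a wavelength of about 17 sites already at $m=2$.

The amplitude for reaching a harmonic falls at least exponentially with $m$. For free fermions, a symmetry further restricts the density to even $m=2j$. The best compromise between amplitude and lifetime is then measured by
\begin{equation}
\Psi(t)=\min_{j=0,1,2,\dots}\big[\,j+t\cos^2(2\pi\alpha j)\big].
\label{Psi}
\end{equation}
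Such a balance between analyticity and small divisors is familiar from classical perturbation theory~\cite{Nekhoroshev}. For $t\ge1$ one has (Appendix~\ref{app:arith})
\begin{equation}
c\,t^{1/(1+2\sigma)}\le\Psi(t)\le C\,t^{\sigma/(\sigma+2)} ,
\label{Psibounds}
\end{equation}
so that $\Psi(t)=t^{1/3+o(1)}$ for typical $\alpha$.

This picture is not a proof. The dynamics is not self-adjoint, and the many paths leading to a slow harmonic could cancel. We first deal with these issues for free fermions and then include interactions.

\subsection{Non-interacting case}

At $U=0$ the imbalance does not depend on $\kappa$. We denote it by $\I_0(t)$.

\begin{theorem}\label{thm:free}
For all $J\ne0$, $\gamma>0$ and $\Delta$,
\begin{equation}
|\I_0(t)|\le Ce^{-c\Psi(t)} .
\label{freeupper}
\end{equation}
For every $\gamma>0$ and $\Delta\neq0$, and for almost every $J$,
\begin{equation}
|\I_0(t)|\ge e^{-C\Psi(t)\ln^2t}
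\label{freelower}
\end{equation}
for essentially all $t$. In this case $\beta=1/3$ if $\alpha$ is typical.
\end{theorem}

The proof is given in Appendix~\ref{app:free}. The upper bound uses the fact that the potential acts only on coherences. The harmonic $m$ can thus change only while the state is being damped, and its distribution keeps an exponential tail at all times.

For the lower bound, we show that the slow part of the imbalance is a bounded analytic function of $J$ at fixed $J^2t$. At $J=0$ it reduces to a classical rate equation, where all modes contribute with the same sign. A bounded analytic function cannot be much smaller than its value at one point, except on a small set. This carries the bound to almost every $J$, however large.

The theorem covers both $|\Delta|>2|J|$ and $|\Delta|<2|J|$, where the closed chain is localized and extended, respectively~\cite{Aubry}. A stretched exponential tail is therefore not in itself evidence of localization. Its exponent depends on $\alpha$ instead. If $|\cos(2\pi\alpha j)|\le j^{-\sigma'}$ for infinitely many $j$ and some $\sigma'>1$, then $\Psi(t)\le2t^{1/(1+2\sigma')}$ at the times $t=j^{1+2\sigma'}$, and the decay is slower than for typical $\alpha$.

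\subsection{Interacting case}

In the experiment, dephasing is always accompanied by loss. In this situation we obtain the same law for the interacting charge-density wave at full contrast.

\begin{theorem}\label{thm:loss}
Let $\kappa>0$. For all $J\neq0$, $\gamma>0$, $\Delta$ and $U$,
\begin{equation}
|\I(t)|\le C(1+|U|)\,e^{-c\Psi(t)} ,
\label{lossupper}
\end{equation}
with $c$ and $C$ independent of $U$. Whenever Eq.~\eqref{freelower} holds, we also have, for almost every $U$,
\begin{equation}
|\I(t)|\ge e^{-C\Psi(t)\ln^3t}
\label{losslower}
\end{equation}
for essentially all $t$. Hence, for typical $\alpha$ and any $\Delta\ne0$, the exponent is $\beta=1/3$ for almost all $J$ and $U$.
\end{theorem}

Loss eventually makes the gas dilute~\cite{Fischer,Nieuwenburg}. This alone does not give the theorem, since collisions at early times might populate high harmonics strongly enough to change the tail. Appendix~\ref{app:loss} excludes this for arbitrarily large $U/\kappa$.

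Without loss, the atoms keep interacting forever and the equations of motion do not close even approximately. The decay is nevertheless a stretched exponential.

\begin{theorem}\label{thm:noloss}
Let $\kappa=0$ and $0<\nu<1$. For all $J\neq0$, $\gamma>0$, $\Delta$ and $U$,
\begin{equation}
|\CC(t)|\le C\exp\big(-c\,t^{1/(2+2\sigma)}\big).
\label{nolossupper}
\end{equation}
Whenever Eq.~\eqref{freelower} holds, $\CC(t)$ obeys the lower bound \eqref{losslower} for almost every $U$ and essentially all $t$. For typical $\alpha$, all limit points in Eq.~\eqref{beta}, with $\CC$ in place of $\I$, then lie in $[1/4,1/3]$.
\end{theorem}

The proof is given in Appendix~\ref{app:noloss}. The interaction, like the potential, acts only on coherences. As a result, the number $p$ of density factors in the evolved observable also keeps an exponential tail. These factors can share the wave number $k_m$, which lowers the decay rate by a factor $p$. This is the cascade proposed by Delacr\'etaz~\cite{Delacretaz}. For $\sigma=1$, the balance in Eq.~\eqref{Psi} is replaced by $m+p+t/(m^2p)$, whose minimum is of order $t^{1/4}$. We expect $1/4$ to be the true exponent for generic $U\ne0$, but we have not proved this.

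\section{Conclusion}

We have shown that the stretched exponential used as a fit function in Ref.~\cite{Luschen} describes the asymptotic decay in the open Aubry-Andr\'e-Hubbard chain, with exponent $1/3$ when dephasing and loss are both present. The power-law tail of the random chain~\cite{Ghosh} is absent. In linear response it remains absent for the interacting gas at conserved density, for every interaction strength.

Our results concern the limit of long times. They do not determine the rate $\Gamma$, its susceptibility to scattering, or the time at which the tail sets in, so they do not conflict with larger exponents fitted over a finite window. The model also omits the trap, the coupling between tubes and atoms held in excited bands. Within the model, it remains open whether the lower bounds have any exceptional couplings, and whether Theorem~\ref{thm:noloss} extends to full contrast. A proof that the exponent $1/4$ is attained would show that interactions change the relaxation law itself.

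\appendix

\section{Arithmetic of the slow harmonics}
\label{app:arith}

Since $|\cos\pi y|\ge\operatorname{dist}(2y,\mathbb Z)$, Eq.~\eqref{dioph} gives
\begin{equation}
\cos^2(\pi\alpha m)\ge c\,(1+|m|)^{-2\sigma},\qquad m\in\mathbb Z .
\label{cosbound}
\end{equation}
Minimizing over $j$ in Eq.~\eqref{Psi} yields the lower bound in Eq.~\eqref{Psibounds}.

For the upper bound, let $R\ge1$. Dirichlet's theorem provides a reduced fraction $p/q$ with $q\le R$ and $|q\alpha-p|\le1/R$. By Eq.~\eqref{dioph}, $q\ge cR^{1/\sigma}$. Choose $0\le j<q$ such that $jp/q$ is within $1/q$ of $1/4$ modulo one. Then $j\alpha$ is within $2/q$ of $1/4$, so $\Psi(t)\le R+CtR^{-2/\sigma}$. Now take $R=t^{\sigma/(\sigma+2)}$.

We also use four direct consequences of the definition. The function $\Psi$ is nondecreasing, $\Psi(t)\le t$, $\Psi(t+t')\le\Psi(t)+t'$, and $\Psi(\lambda t)\le\max(1,\lambda)\Psi(t)$.

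\section{Decay estimate for dephased dynamics}
\label{app:decay}

All upper bounds follow from one lemma. It combines an exponential weight of Combes-Thomas type~\cite{Combes} with the modified norm of Dolbeault, Mouhot and Schmeiser~\cite{DMS}, which was extended to gapless problems in Ref.~\cite{Grothaus}.

Let $\LL=A+B-\gamma\NN$, where all operators are bounded on a Hilbert space, $A$ and $B$ are anti-Hermitian, and $\NN$ is Hermitian with spectrum in $\{0,1,2,\dots\}$. Let $P$ project onto $\NN=0$, and put $Q=1-P$ and $E=(AP)^\dagger AP$. Let $Y$ be self-adjoint with spectrum in $\{0,1,2,\dots\}$. We assume:
\begin{enumerate}
\item[(i)] $Y$ commutes with $A$ and $\NN$, and $B$ changes $Y$ by at most one.
\item[(ii)] $B$ commutes with $\NN$ and has norm at most $bq$ on the eigenspace $\NN=q$. In particular, $BP=PB=0$.
\item[(iii)] $\NN AP=AP$, and for $f=Pf$,
\[
\|Q(A+B)Af\|^2\le K^2\langle f,(E+E^2)f\rangle .
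\]
\end{enumerate}

\begin{lemma}\label{lem:decay}
Let $a>0$ satisfy $2b\sinh a\le\gamma$, and put $\eta=\gamma/[1+(K+\gamma)^2/2]$. Suppose that $E\ge\lambda$ on the subspace $\NN=0$, $Y\le R$, where $0<\lambda\le1$. Then
\begin{equation}
\|e^{t\LL}f_0\|\le2\big(e^{-\eta\lambda t/12}+e^{-aR}\big)\|e^{aY}f_0\| .
\end{equation}
\end{lemma}

\begin{proof}
Write $B=B_-+B_0+B_+$ according to the change of $Y$. Each part is a Fourier coefficient of $e^{i\theta Y}Be^{-i\theta Y}$ and so obeys the bound in (ii). The bounded operator $e^{aY}\LL e^{-aY}$ has the Hermitian part
\[
(B_+-B_-)\sinh a-\gamma\NN\le(2b\sinh a-\gamma)\NN\le0 .
\]
Hence $f=e^{t\LL}f_0$ satisfies $\|e^{aY}f\|\le\|e^{aY}f_0\|$ at all times. Its component with $Y>R$ has norm at most $\delta=e^{-aR}\|e^{aY}f_0\|$.

Put $G=AP(1+E)^{-1}$ and $D=\langle f,E(1+E)^{-1}f\rangle$. Then $G=QGP$, $\|G\|\le1/2$ and $\|Gf\|^2\le D$. Since $\eta<1$, the quantity
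\[
\Phi=\|f\|^2-\eta\re\langle Gf,f\rangle
\]
lies between $\frac12\|f\|^2$ and $\frac32\|f\|^2$.

The time derivative of $\re\langle Gf,f\rangle$ has three terms. First, $G\LL=-AP(1+E)^{-1}(AP)^\dagger$ has norm at most one and acts within the range of $Q$, so $\re\langle G\LL f,f\rangle\ge-\|Qf\|^2$. Second, $\langle Gf,\LL Pf\rangle=D$. Third, $\LL^\dagger G=-(A+B+\gamma)G$. Applying (iii) to $(1+E)^{-1}Pf$ therefore gives
\[
|\langle Gf,\LL Qf\rangle|\le(K+\gamma)\sqrt D\,\|Qf\| .
\]
Together these yield
\[
\frac{d}{dt}\re\langle Gf,f\rangle\ge\frac D2-\frac\gamma\eta\|Qf\|^2 .
\]
We also have $\frac{d}{dt}\|f\|^2\le-2\gamma\|Qf\|^2$ and $\eta\le\gamma$. It follows that $\dot\Phi\le-\frac\eta2(\|Qf\|^2+D)$.

Because $E$ commutes with $Y$, the assumption on $E$ implies $\|Qf\|^2+D\ge\frac\lambda2(\|f\|^2-\delta^2)$. Thus $\dot\Phi\le-\frac{\eta\lambda}{6}(\Phi-\frac32\delta^2)$. Integration gives $\|f\|^2\le3e^{-\eta\lambda t/6}\|f_0\|^2+3\delta^2$.
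\end{proof}

\section{Continuation of lower bounds}
\label{app:cartan}

The next lemma is a form of Cartan's estimate~\cite{Levin}. Its use to continue a bound away from a solvable point is in the spirit of Herman's subharmonicity argument~\cite{Herman}.

\begin{lemma}\label{lem:cartan}
Let $\Omega$ be an open rectangle, symmetric about the real axis, that contains $[-x_0,x_0]$. For $t$ in a measurable set $\mathcal T\subset[2,\infty)$, let $F_t$ be analytic in $\Omega$, with $F_t(x)$ jointly measurable. Suppose that $|F_t|\le C$ on $\Omega$ and $|F_t(0)|\ge e^{-M(t)}$, where $M\ge1$ is continuous. Then, for almost every $x\in[-x_0,x_0]$,
\[
|F_t(x)|\ge e^{-CM(t)\ln t}
\]
for all $t\in\mathcal T$ outside a set of finite length.
\end{lemma}

\begin{proof}
After rescaling $F_t$ and $M$, we may assume $|F_t|\le1$. By a conformal map that fixes $0$ and preserves the real axis, we may take $\Omega$ to be a disk of radius $R_1>1$ and the interval to be a compact subset of $(-1,1)$. This changes lengths on the interval by bounded factors.

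By Jensen's formula, $F_t$ has $N\le M/\ln R_1$ zeros $z_i$ in the open unit disk. Divide $F_t$ by their Blaschke product. The quotient has no zeros in that disk, is bounded by one, and has modulus at least $e^{-M}$ at the origin. Harnack's inequality bounds it from below by $e^{-CM}$ on the interval. Hence
\[
|F_t(x)|\ge e^{-CM}\prod_{i=1}^N\frac{|x-z_i|}{2}.
\]
The integrals $\int_{-1}^1|x-z_i|^{-1/2}dx$ are uniformly bounded. With $c=\frac12\ln R_1$, H\"older's inequality therefore gives $\int|F_t|^{-c/M}dx\le C$.

By Markov's inequality, the set of $x$ with $|F_t(x)|<e^{-(2/c)M\ln t}$ has length at most $C/t^2$. This is integrable in $t$, and Tonelli's theorem gives the claim.
\end{proof}

\section{Imbalance without interactions}
\label{app:free}

\subsection{Equation of motion}

We keep $U$ general for later use. The normalized one-body density matrix $g_{xy}=\bar n^{-1}e^{\kappa t}\sum_s\langle c^\dagger_{y,s}c_{x,s}\rangle$ obeys
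\[
\dot g_{xy}=-i[h,g]_{xy}-\gamma(1-\delta_{xy})g_{xy}+US_{xy}.
\]
Here $h$ is the single-particle Hamiltonian and
\begin{equation}
S_{xy}=-\frac{ie^{\kappa t}}{\bar n}\sum_s\big\langle c^\dagger_{y,s}c_{x,s}(n_{x,\bar s}-n_{y,\bar s})\big\rangle ,
\label{source}
\end{equation}
with $\bar s$ the opposite spin. For $(m,r)\in\mathbb Z^2$ define
\begin{equation}
f_{m,r}=\sum_{x=0,1}\overline{e^{-im\phi-ik_m(x+r/2)}\,g_{x+r,x}} ,
\label{fourier}
\end{equation}
and define $\hat S_{m,r}$ from $S$ in the same way. The summand has period two in $x$, because $g_{x+2,y+2}(\phi)=g_{xy}(\phi+4\pi\alpha)$.

A hop changes $r$ by one and moves the midpoint $x+r/2$ by half a site. The potential difference between the two sites is $-2\Delta\sin(\pi\alpha r)\sin[\phi+2\pi\alpha(x+r/2)]$. We thus obtain
\begin{equation}
\dot f=\LL_1f+U\hat S,\qquad\LL_1=JA_1+\Delta B_1-\gamma Q ,
\label{eom}
\end{equation}
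where $Q$ projects onto $r\neq0$ and
\begin{align*}
(A_1f)_{m,r}&=2\cos(\pi\alpha m)\,(f_{m,r-1}-f_{m,r+1}),\\
(B_1f)_{m,r}&=\sin(\pi\alpha r)\,(f_{m-1,r}-f_{m+1,r}).
\end{align*}
These operators are anti-Hermitian on $\ell^2(\mathbb Z^2)$, with $\|A_1\|\le4$ and $\|B_1\|\le2$. The initial vector is the basis vector $|0,0\rangle$, and $\I=f_{0,0}$. In particular, $\I_0(t)=\langle0,0|e^{t\LL_1}|0,0\rangle$.

The unitary involution $f_{m,r}\mapsto(-1)^{m+r}f_{m,-r}$ commutes with $A_1$, $B_1$, $Q$ and multiplication by $|m|$, and it fixes $|0,0\rangle$. From now on we work in its even sector, where $f_{m,0}=0$ for odd $m$.

\subsection{Upper bound}

We apply Lemma~\ref{lem:decay} with $A=JA_1$, $B=\Delta B_1$, $\NN=Q$ and $Y=|m|$. Its assumptions hold with $b=2|\Delta|$ and $K=4|J|+2|\Delta|$. The operator $E$ is diagonal, with eigenvalue $8J^2\cos^2(2\pi\alpha j)$ on $|2j,0\rangle$.

Take $R=\Psi(t)$. For $|2j|\le R$, Eq.~\eqref{Psi} gives $t\cos^2(2\pi\alpha j)\ge\Psi(t)/2$. We may therefore take $\lambda=\min(1,4J^2)\Psi(t)/t$. For every sufficiently small $a>0$ there is then a $c>0$ with
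\begin{equation}
\|e^{t\LL_1}f\|\le4e^{-c\Psi(t)}\|e^{a|m|}f\|
\label{onebody}
\end{equation}
for all $f$ in the even sector. This proves Eq.~\eqref{freeupper}.

\subsection{Analytic dependence on the tunneling}

We identify the subspace $r=0$ with $\ell^2(\mathbb Z)$ by writing $|j\rangle=|2j,0\rangle$. Then $A_1P=V\varepsilon$, where $V|j\rangle=(|2j,1\rangle-|2j,-1\rangle)/\sqrt2$ is an isometry and $\varepsilon$ is diagonal with entries
\[
\varepsilon_j=2\sqrt2\cos(2\pi\alpha j)\neq0 .
\]
Eliminating the coherences by a Schur complement gives
\begin{equation}
P(z-\LL_1)^{-1}P=\big[z+J^2\varepsilon W(z,J)\varepsilon\big]^{-1},
\label{schur}
\end{equation}
with $W=V^\dagger Z^{-1}V$ and $Z=z+\gamma-Q(JA_1+\Delta B_1)Q$ on the range of $Q$. The resolvent exists whenever $Z$ and the bracket are invertible.

Fix $J_0>0$, and let $\Omega$ be the rectangle $|\re J|<J_0+1$, $|\im J|<\gamma/16$. Fix $R_0>\gamma+\sup_\Omega\|\LL_1\|$. For $J\in\Omega$, $|z|\le R_0$ and $\re z\ge-\gamma/4$, the Hermitian part of $Z$ is at least $\gamma/2$, and $\|Z\|\le C$. The numerical range of $Z$ thus lies in a fixed sector $|\arg|\le\vartheta_0<\pi/2$. The same holds for $Z^{-1}$, and hence for $\varepsilon W\varepsilon$. Choosing $\vartheta\in(\pi/2,\pi-\vartheta_0)$, we get
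\begin{equation}
\|(w+\varepsilon W\varepsilon)^{-1}\|\le C/|w|\quad\text{for }|\arg w|\le\vartheta .
\label{sector}
\end{equation}

Choose $w_0>0$ with $|J|^2w_0\le\gamma/4$ on $\Omega$. For $\tau>1/w_0$, let the path $\Gamma_\tau$ run radially from $w_0e^{-i\vartheta}$ to the circle $|w|=1/\tau$, counterclockwise along this circle, and radially out to $w_0e^{i\vartheta}$. Define
\[
F_\tau(J)=\int_{\Gamma_\tau}\frac{dw}{2\pi i}\,e^{\tau w}\langle0|\big[w+\varepsilon W(J^2w,J)\varepsilon\big]^{-1}|0\rangle .
\]
This function is analytic in $\Omega$. By Eq.~\eqref{sector}, it is bounded there uniformly in $\tau$.

For real $J\ne0$, continue the path $J^2\Gamma_\tau$ vertically from its endpoints, away from the real axis, to the circle $|z|=R_0$. Close it along the left arc of that circle. By Eqs.~\eqref{schur} and \eqref{sector}, the closed contour encloses the spectrum of $\LL_1$. The added part does not depend on $\tau$, lies in the resolvent set, and has $\re z\le-J^2w_0|\cos\vartheta|$. Hence, for each such $J$,
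\begin{equation}
\I_0(\tau/J^2)=F_\tau(J)+O(e^{-c\tau}).
\label{slow}
\end{equation}

At $z=J=0$ we have $Z^{-1}=(\gamma+\Delta B_1)(\gamma^2-\Delta^2B_1^2)^{-1}$. The operator $B_1$ changes the parity of $m$, while $B_1^2$ preserves the range of $V$. With $d=\Delta^2\sin^2(\pi\alpha)/\gamma$, this gives
\begin{equation}
W(0,0)^{-1}|j\rangle=(\gamma+2d)|j\rangle-d|j+1\rangle-d|j-1\rangle .
\label{jacobi}
\end{equation}
Thus $0<W(0,0)\le1/\gamma$, and $T=\varepsilon W(0,0)\varepsilon$ is bounded, positive and injective. It is the Fourier form of the familiar incoherent hopping model~\cite{Medvedyeva,Ghosh}. Closing $\Gamma_\tau$ around the spectrum of $-T$ yields
\begin{equation}
F_\tau(0)=\langle0|e^{-\tau T}|0\rangle+O(e^{-c\tau}).
\label{anchor}
\end{equation}

\subsection{Lower bound}

Let $\Delta\neq0$, so that $d>0$. Put $u_j=(|j\rangle+|{-j}\rangle)/\varepsilon_j$. By Eq.~\eqref{jacobi},
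\[
d\,(u_{j+1}+u_{j-1})=\big(\gamma+2d-\varepsilon_j^2T^{-1}\big)u_j ,
\]
with $u_{-1}=u_1$ and $u_0=|0\rangle/\sqrt2$. By induction, $u_j=p_j(T^{-1})|0\rangle$ for polynomials that satisfy $|p_j(y)|\le[C(1+y)]^j$ for $y\ge0$.

Let $\mu_0$ be the spectral measure of $T$ in the state $|0\rangle$. For $j\ge1$, let $\mu_j$ be its spectral measure in the unit vector $\varepsilon_ju_j/\sqrt2$. Then
\[
d\mu_j(\lambda)=\tfrac12\varepsilon_j^2\,p_j(1/\lambda)^2\,d\mu_0(\lambda).
\]
From Eq.~\eqref{jacobi} we also have
\[
\int\lambda\,d\mu_j\le\frac{\varepsilon_j^2}{\gamma},\qquad\int\frac{d\mu_j}{\lambda}=\frac{\gamma+2d}{\varepsilon_j^2}.
\]
By Markov's inequality, $\mu_j$ gives weight at least $1/2$ to the interval from $\varepsilon_j^2/[4(\gamma+2d)]$ to $4\varepsilon_j^2/\gamma$. On this interval $|p_j(1/\lambda)|\le(C/\varepsilon_j^2)^j$, so $\mu_0$ gives it weight at least $(c\varepsilon_j^2)^{2j}$. Therefore
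\[
\langle0|e^{-\tau T}|0\rangle\ge(c\varepsilon_j^2)^{2j}\,e^{-4\tau\varepsilon_j^2/\gamma}\qquad(j\ge1).
\]

For large $\tau$, the minimum defining $\Psi(\tau)$ is attained at some $j$ with $1\le j\le\tau$. For this $j$, Eq.~\eqref{cosbound} bounds the right-hand side from below by $e^{-C\Psi(\tau)\ln\tau}$. By Eq.~\eqref{Psibounds}, $\Psi(\tau)\ln^2\tau=o(\tau)$. The error in Eq.~\eqref{anchor} is thus negligible, and $|F_\tau(0)|\ge e^{-C\Psi(\tau)\ln\tau}$ for large $\tau$.

Lemma~\ref{lem:cartan} now gives $|F_\tau(J)|\ge e^{-C\Psi(\tau)\ln^2\tau}$ for almost every $J\in[-J_0,J_0]$ and essentially all $\tau$. The error in Eq.~\eqref{slow} is again negligible. Setting $\tau=J^2t$ and letting $J_0$ run through the positive integers proves Eq.~\eqref{freelower}.

Finally, every interval $[t,t+1]$ with $t$ large contains a time at which the lower bound holds. Equations~\eqref{beta} and \eqref{Psibounds} then give $\beta=1/3$ for typical $\alpha$. This completes the proof of Theorem~\ref{thm:free}. The same step gives the exponents in the other two theorems.

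\section{Interactions in the presence of atom loss}
\label{app:loss}

\begin{lemma}\label{lem:source}
Let $\kappa>0$. There are $\delta,a>0$ such that $\hat S(t)$ extends analytically to $|\im U|<\delta$ and satisfies
\[
\|e^{a|m|}\hat S(t)\|\le Ce^{-\kappa t/2}
\]
there. The constants are independent of $U$.
\end{lemma}

\begin{proof}
Let $X=c^\dagger_{y,s}c_{x,s}(n_{x,\bar s}-n_{y,\bar s})$ with $r=x-y\ne0$, so that $\|X\|\le1$. Let $\Lambda_\ell$ consist of the sites within distance $\ell$ of $x$ or $y$. Let $X_\ell(t)$ be the Heisenberg evolution of $X$ under Eq.~\eqref{lindblad} restricted to $\Lambda_\ell$. Put $D_\ell=X_\ell-X_{\ell-1}$, with $X_{-1}=0$.

The expectation of $X$ at time $t$ in the infinite chain is $\sum_\ell\langle D_\ell(t)\rangle$, evaluated in the initial state. Terms with $2\ell+1<|r|$ vanish. Indeed, $\Lambda_\ell$ then consists of two unconnected intervals, and a phase rotation of one of them changes the phase of $X$ but leaves the dynamics and the initial state invariant.

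\emph{Real parameters.} We use the Lieb-Robinson argument~\cite{LR,Poulin}. Let $h_\ell$ be the tunneling on the bonds that lie in $\Lambda_{\ell+1}$ but not in $\Lambda_\ell$. There are at most five such bonds, so $\|h_\ell\|\le10|J|$, and none of them touches $\Lambda_{\ell-1}$. On-site terms outside $\Lambda_\ell$ annihilate the even operator $X_\ell$. Hence $D_{\ell+1}$ starts from zero and obeys the evolution on $\Lambda_{\ell+1}$ with the source $i[h_\ell,X_\ell]=i[h_\ell,D_\ell]$. This evolution contracts the operator norm, so by induction
\begin{equation}
\|D_\ell(t)\|\le\frac{(20|J|t)^\ell}{\ell!}\le e^{vt-\ell},\qquad v=20e|J| ,
\label{LR}
\end{equation}
for all real $\phi$ and $U$.

\emph{Complex parameters.} Let $|\im\phi|,|\im U|\le2\delta$, and continue Eq.~\eqref{lindblad} on $\Lambda_\ell$ analytically. The solution stays block diagonal in the atom number $N\le N_0=4(2\ell+1)$. Let $w_N$ be the trace norm of block $N$.

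The Hermitian part of $H$ and the dephasing do not increase $w_N$. The commutator with the rest of $H$ has norm at most $\delta'N$, where $\delta'=2|\Delta|\sinh2\delta+2\delta$. On block $N+1$, the map $\rho\mapsto\sum c_{x,s}\rho c_{x,s}^\dagger$ is $N+1$ times a quantum channel. With $\kappa'=\kappa-\delta'$, which is positive for small $\delta$, the right derivative of $w_N$ thus satisfies
\[
\dot w_N\le-\kappa'Nw_N+\kappa(N+1)w_{N+1}.
\]
It follows that $\Xi=\sum_NN(N-1)(\kappa/\kappa')^Nw_N$ obeys $\dot\Xi\le-2\kappa'\Xi$. Since $X$ vanishes on states with fewer than two atoms,
\[
|\langle X_\ell(t)\rangle|\le\Xi(t)\le N_0^2(\kappa/\kappa')^{N_0}e^{-2\kappa't}.
\]
Given any $\xi>0$, we can therefore choose $\delta$ so small that
\begin{equation}
|\langle D_\ell(t)\rangle|\le Ce^{\xi\ell-7\kappa t/4},
\label{complex}
\end{equation}
uniformly in $r$ and in the real parts of $\phi$ and $U$.

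\emph{Interpolation.} Now let $|\im\phi|,|\im U|\le\delta$. Apply Hadamard's three-lines theorem to $\langle D_\ell(t)\rangle$ at the parameters $(\re\phi+z\im\phi,\ \re U+z\im U)$, on the strip $0\le\im z\le2$. At $z=i$, Eqs.~\eqref{LR} and \eqref{complex} give
\begin{equation}
|\langle D_\ell(t)\rangle|\le Ce^{(vt-\ell+\xi\ell)/2}.
\label{three}
\end{equation}
Fix $\theta\in(0,1)$ so small that $\theta v/2-7(1-\theta)\kappa/4\le-3\kappa/2$, and choose $\xi=\theta/4$. The geometric mean of Eqs.~\eqref{three} and \eqref{complex}, with weights $\theta$ and $1-\theta$, gives
\[
|\langle D_\ell(t)\rangle|\le Ce^{-3\kappa t/2-\theta\ell/4}.
\]
The sum over $\ell\ge(|r|-1)/2$ converges uniformly. Thus $S_{xy}$ is analytic in $\phi$ and $U$ and is bounded by $Ce^{-\kappa t/2-\theta|r|/8}$. Shifting the $\phi$ integral in Eq.~\eqref{fourier} by $\mp i\delta/2$ supplies a factor $e^{-\delta|m|/2}$. The lemma follows for any $a<\delta/2$.
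\end{proof}

We can now prove Theorem~\ref{thm:loss}. The sequence $f(t)$ is bounded and $\LL_1$ is also bounded on $\ell^\infty(\mathbb Z^2)$, so Eq.~\eqref{eom} integrates to
\[
\I(t)=\I_0(t)+U\int_0^tdt'\,\langle0,0|e^{(t-t')\LL_1}|\hat S(t')\rangle .
\]
Only the projection of $\hat S$ onto the even sector contributes. Use Lemma~\ref{lem:source} and Eq.~\eqref{onebody}, with $c$ decreased so that $c\le\kappa/4$. Since $\Psi(t-t')\ge\Psi(t)-t'$, the integrand is at most $Ce^{-c\Psi(t)-\kappa t'/4}$. This proves Eq.~\eqref{lossupper}.

The same formula continues $\I(t)$ analytically to $|\im U|<\delta$. It is bounded uniformly in $t$ on each bounded rectangle in this strip, and equals $\I_0(t)$ at $U=0$. We apply Lemma~\ref{lem:cartan} in the variable $U$, with $M=C\Psi(t)\ln^2t$ and with $\mathcal T$ the set of times at which Eq.~\eqref{freelower} holds. This gives Eq.~\eqref{losslower}.

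\section{Interactions at conserved atom number}
\label{app:noloss}

\subsection{Operator space}

Take a ring of even length $L>4$, and replace $\alpha$ by the nearest multiple $\alpha_L$ of $1/L$. Consider $\phi$-dependent operators $f(\phi)$ that conserve the atom number, with the inner product $\langle f,g\rangle=\overline{\operatorname{Tr}(\rho_\nu f^\dagger g)}$. The Heisenberg generator is $\LL=A+B-\gamma\NN$. Here $A$ is $i$ times the commutator with the tunneling, $B$ is $i$ times the commutator with the potential and the interaction, and $-\gamma\NN$ is the dephasing. All terms of $H$ commute with $\rho_\nu$, so $A$ and $B$ are anti-Hermitian.

Let $f_0$ be the operator $\sum_x(-1)^xn_x$, normalized to one, and put $\CC_L(t)=\langle f_0,e^{t\LL}f_0\rangle$. By translation covariance, this is Eq.~\eqref{Cdef} on the ring. At fixed $t$ we have $\CC_L(t)\to\CC(t)$. To see this, apply Eq.~\eqref{LR} to $X=n_{0,s}$ with $\Lambda_\ell=[-\ell,\ell]$. Each $D_\ell$ is continuous in $\alpha$ and uncorrelated with $n_x$ outside $\Lambda_\ell$. It contributes at most $C(\ell+1)e^{vt-\ell}$, and dominated convergence applies.

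Expand $f(\phi)=\sum_m f^{(m)}e^{im\phi}$. We restrict to the subspace in which a translation by one site multiplies $f^{(m)}$ by $e^{-ik_m}$, with $k_m$ now defined using $\alpha_L$. It contains $f_0$. It is invariant under $A$, $B$ and $\NN$, because the translation maps $H(\phi)$ to $H(\phi-2\pi\alpha_L)$.

An orthogonal basis of operators is formed by the ordered products in which each mode carries one of $1$, $n-\nu$, $c$, $c^\dagger$, with equally many $c$ and $c^\dagger$. Let $O$ be the set of modes that carry $c$ or $c^\dagger$. Then $\NN=|O|/2$. Define the degree $p$ as $|O|/2$ plus the number of factors $n-\nu$, and put
\[
Y=|m|+p .
\]
The vector $f_0$ has $Y=1$.

\subsection{Assumptions of Lemma~\ref{lem:decay}}

The products of degree at most $p$ span the number-conserving polynomials of order at most $2p$ in the fermion operators. Since the tunneling is quadratic, $A$ preserves this space. Being anti-Hermitian, it also preserves the orthogonal complement. Thus $A$ conserves $p$, and it clearly conserves $m$.

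The potential conserves $O$ and $p$ and changes $m$ by $\pm1$. The interaction on site $x$ conserves $O$ and $m$, and vanishes unless $O$ contains a mode of that site. If $O$ contains one such mode, the commutator multiplies by $\pm U$ times the occupation of the other. If $O$ contains both, it multiplies by a number. In each case $p$ changes by at most one. At fixed $O$, there are at most $|O|$ potential terms of norm at most $|\Delta|$, and at most $|O|$ interaction terms of norm at most $|U|$. This proves (i) and (ii) with $b=2(|\Delta|+|U|)$.

For (iii), write $A=\sum_eA_e$ with $A_e=i[h_e,\cdot\,]$. Here the edges $e$ are pairs of neighboring modes of equal spin, and $h_e$ is the tunneling on $e$. We have $\|A_e\|\le2|J|$, and $A_e$ replaces $O$ by its symmetric difference with $e$. In particular, $\NN AP=AP$.

A vector $f=Pf$ is a function of the occupation numbers. Let $s_e$ exchange the two occupations on $e$, and let $\pi_e=(1-s_e)/2$, which is an orthogonal projection. Then $A_ef=2ih_e\,\pi_ef$. The function $\pi_ef$ vanishes unless $e$ holds exactly one atom, and on such states $h_e^2=J^2$. Different edges give orthogonal vectors $A_ef$, so
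\begin{equation}
E=4J^2\sum_e\pi_e .
\label{Eexcl}
\end{equation}

The vector $Q(A+B)Af$ has components with $\NN=1$ and $\NN=2$. The first consists of $BAf$ and the terms $A_{e'}A_ef$ in which $e$ and $e'$ share one mode. Each edge has two such neighbors, and each resulting set $O$ arises twice. This component therefore has norm at most $(b+4|J|)\|Af\|$.

The second component is $-8\sum h_eh_{e'}\,\pi_e\pi_{e'}f$, summed over unordered pairs of disjoint edges. Distinct pairs give distinct sets $O$. Its squared norm is thus $32J^4\langle f,\Sigma f\rangle$, where $\Sigma$ is the sum of $\pi_e\pi_{e'}$ over ordered disjoint pairs. For neighboring edges, $(\pi_e+\pi_{e'})^2\ge0$ gives $\{\pi_e,\pi_{e'}\}\ge-\pi_e-\pi_{e'}$. Expanding $(\sum_e\pi_e)^2$, we find
\[
\Sigma\le\Big(\sum_e\pi_e\Big)^2+\sum_e\pi_e .
\]
The squared norm is therefore at most $\langle f,(2E^2+8J^2E)f\rangle$. This proves (iii) with $K^2=(b+4|J|)^2+8J^2+2$, independently of $L$.

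\subsection{Decay rate of a product of densities}

The operator $E$ conserves $m$ and $p$. Consider $f=Pf$ with fixed $m$ and $p\ge1$. Let $f(\mathcal M)$ be the coefficient of the normalized product of $n-\nu$ over a set $\mathcal M$ of $p$ modes. The exchanges $s_e$ act by permuting these sets. Shifting $\mathcal M$ by one site multiplies $f(\mathcal M)$ by $e^{\pm ik_m}$. In particular, $|f(\mathcal M)|$ is translation invariant, so the sets that avoid site $L$ carry at least a fraction $1-p/L$ of $\|f\|^2$.

Such a set is shifted by one site if we apply the exchanges on $(L-1,L),(L-2,L-1),\dots,(1,2)$ in this order, first for one spin and then for the other. Exactly $p$ of these exchanges change the set. Write $f(\mathcal M+1)-f(\mathcal M)$ as the sum of the $p$ corresponding increments, apply the Cauchy-Schwarz inequality, and sum over $\mathcal M$. Each partial product of exchanges is a bijection on sets, and each edge is used at most once. Hence
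\[
|1-e^{ik_m}|^2\Big(1-\frac pL\Big)\|f\|^2\le p\sum_e\|f-s_ef\|^2 .
\]
With Eq.~\eqref{Eexcl}, this gives
\begin{equation}
E\ge\frac{2J^2\cos^2(\pi\alpha_Lm)}{p}\qquad(1\le p\le L/2).
\label{gap}
\end{equation}
There is no component with $p=0$ unless $\cos(\pi\alpha_Lm)=0$.

\subsection{Proof of Theorem~\ref{thm:noloss}}

Fix $t\ge1$ and put $R=t^{1/(2+2\sigma)}$. Only finitely many harmonics have $|m|\le R$. For all sufficiently large $L$, Eqs.~\eqref{cosbound} and \eqref{gap} therefore give $E\ge cR^{-1-2\sigma}$ on the subspace $\NN=0$, $Y\le R$, with $c$ independent of $t$ and $L$. Lemma~\ref{lem:decay} yields $|\CC_L(t)|\le Ce^{-cR}$. Letting $L\to\infty$ proves Eq.~\eqref{nolossupper}.

For complex $U$, the bound on the interaction terms shows that the Hermitian part of $\LL$ is at most $(2|\im U|-\gamma)\NN$. Thus $|\CC_L(t)|\le1$ on the strip $|\im U|<\gamma/2$. By Vitali's theorem, $\CC(t)$ extends analytically to this strip with the same bound.

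At $U=0$, the function $\CC(t)$ is the phase-averaged density at the origin for the one-body initial condition $g_{xy}=(-1)^x\delta_{xy}$. The charge-density wave corresponds to $g_{xy}=\frac12[1+(-1)^x]\delta_{xy}$, whose uniform part is stationary. Hence $\CC(t)=\I_0(t)$ at $U=0$. Lemma~\ref{lem:cartan}, applied in the variable $U$ as in Appendix~\ref{app:loss}, gives the lower bound.

\end{document}
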